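\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\jl}{\langle\lambda\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

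\title[Range of the spherical mean transform in general domains]{A range characterization for the spherical mean transform in general domains and all dimensions, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the range of the spherical mean transform with centers on the boundary of an arbitrary bounded Lipschitz domain with connected exterior, in every dimension $n\geq 2$, for smooth functions and for distributions. The only condition is that the solution of a boundary integral equation formed from the data is real. For ellipsoids this becomes one explicit symmetry relation, with no spherical harmonics and no moment conditions. The relation rests on a cross product identity for Bessel functions, which we show to hold for ellipsoids and for no other domain. As an application, we prove that in even dimensions a function supported in a ball or an ellipsoid is determined everywhere by its means over the spheres that meet an arbitrarily small open subset. This settles the question of unique continuation in even dimensions, and shows that the interior problem there is uniquely solvable.
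\end{abstract}

\maketitle

\section{Introduction}

The spherical mean transform (SMT) assigns to a function on $\Rn$ its averages over a family of spheres. When the centers lie on a closed surface around the support of the function, these averages are the data of thermoacoustic and photoacoustic tomography \cite{KK-survey}. Such data are redundant, and a description of the range says exactly what the redundancy is.

For centers on a sphere, much is known. The range was described in the plane in \cite{AK}, in odd dimensions in \cite{FR}, and in all dimensions in \cite{AKQ}. The description in \cite{AKQ} consists of moment conditions and of orthogonality to the Dirichlet eigenfunctions of the ball. The moment conditions were later shown to be superfluous \cite{AFK,AN}. In odd dimensions, Agrawal, Ambartsoumian, Krishnan and Singhal \cite{AAKS-odd} found a simpler description (see also \cite{AAKS-null}). It places two conditions on each spherical harmonic coefficient of the data: a factorization, and a symmetry between the radii $1-t$ and $1+t$. The same authors obtained an even dimensional counterpart in \cite{AAKS-even}, and Kuchment and Kunyansky \cite{KK} described the range when only half of the radii are used.\footnote{The bibliography of \cite{BZ} lists a further paper, \emph{A unified range characterization for the spherical mean transform}, which we have not been able to consult.}

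All of these theorems depend on rotation invariance. For general domains, \cite{AKQ} gives necessary conditions and leaves sufficiency aside. We know of no complete description for any other closed surface, not even for an ellipse. In fact the moment and orthogonality conditions are not sufficient in general (Remark \ref{rem:fail}).

This article gives a necessary and sufficient condition for every bounded Lipschitz domain with connected exterior, in every dimension. For ellipsoids we reduce it to a single explicit symmetry relation, and we prove that this relation singles out ellipsoids among all domains. For the ball in odd dimensions, the two conditions of \cite{AAKS-odd} are replaced by one.

Several ideas come from earlier work. That a cross product of Bessel functions governs the range is the insight of \cite{AAKS-odd,AAKS-even}. Our use of the exterior problem is close in spirit to \cite{KK}. For the sphere, the identity in Theorem \ref{thm:identity} goes back to Kunyansky \cite{Kun}. To prove it for ellipsoids we sum residues along chords, as in the classical proofs of Newton's theorem on ellipsoidal shells \cite{KL}. Palamodov \cite{Pal} has used this device in photoacoustics, and exact inversion formulas for ellipsoids can be found in \cite{Hal,Pal}.

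Our application concerns the unique continuation property (UCP). It was shown in \cite{AAKS-odd} that UCP fails for SMT in odd dimensions. The even dimensional case was left open there, with the expectation that UCP holds but that the interior problem has more than one solution. We prove the first statement and disprove the second.

The results are stated in Section \ref{sec:main}. Section \ref{sec:prelim} collects the tools, and Section \ref{sec:proofs} contains the proofs. Section \ref{sec:further} lists what remains open. Two identities for Bessel functions are verified in Appendix \ref{app}.

\subsection{Main results}\label{sec:main}
Throughout, $n\geq 2$ and $\A=(n-2)/2$. We let $\Omega\subset\Rn$ be a bounded Lipschitz domain with boundary $\Gamma$, and we assume that $\Omega_e=\Rn\setminus\overline\Omega$ is connected. Since SMT is a real operator, we take $f$ and $g$ to be real. For $f\in C_c^\infty(\Omega)$, put
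\[
\Rc f(p,t)=\frac{1}{\omega_n}\int_{\Sn}f(p+t\theta)\,\D S(\theta),\qquad p\in\Gamma,\quad t>0,
\]
where $\omega_n$ is the area of $\Sn$. The definition extends to compactly supported distributions $f\in\Ec'(\Omega)$ through
\begin{equation}\label{eq:dual}
\omega_n\int_0^\infty \Rc f(p,t)\chi(t)t^{n-1}\,\D t=\langle f,\chi(|p-\cdot|)\rangle,\qquad \chi\in C^\infty((0,\infty)).
\end{equation}
Let $\Gc$ be the space of compactly supported distributions in $t\in(0,\infty)$ with values in $H^{1/2}(\Gamma)$, and let $\Gc^\infty=C_c^\infty((0,\infty);H^{1/2}(\Gamma))$. Then $\Rc$ maps $\Ec'(\Omega)$ into $\Gc$ and $C_c^\infty(\Omega)$ into $\Gc^\infty$. If $\Gamma$ is smooth, $\Gc^\infty$ contains $C_c^\infty(\Gamma\times(0,\infty))$.

We begin with ellipsoids. Up to a translation, an ellipsoid is $E=A\Bb$, where $\Bb$ is the unit ball and $A$ is a positive definite matrix. Its \emph{homoeoidal measure} $\mu$ is the image on $\partial E$ of the surface measure of $\Sn$ under $\theta\mapsto A\theta$. We write $J_\A,Y_\A$ for the Bessel functions, $P_\nu$ for the Legendre function, and
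\[
K(r,t,s)=\Big(\frac tr\Big)^{\frac{n-1}{2}}P_{\frac{n-3}{2}}\Big(\frac{r^2+t^2-s^2}{2rt}\Big).
\]

\begin{theorem}[Range characterization for ellipsoids]\label{thm:ell}
Let $E\subset\Rn$ be an ellipsoid, $n\geq2$, and write $r=|x-p|$. A function $g\in C_c^\infty(\partial E\times(0,\infty))$ equals $\Rc f$ for some $f\in C_c^\infty(E)$ if and only if
\begin{equation}\label{RC}
\int_{\partial E}\int_0^{(r-s)_+}K(r,t,s)\,g(p,t)\,\D t\,\D\mu(p)=\int_{\partial E}\int_{r+s}^{\infty}K(r,t,s)\,g(p,t)\,\D t\,\D\mu(p)
\end{equation}
for all $x\in E$ and $s\geq0$. More generally, $g\in\Gc$ equals $\Rc f$ for some $f\in\Ec'(E)$ if and only if
\begin{equation}\label{CP}
\int_{\partial E}\int_0^\infty\big[J_\A(\lambda r)Y_\A(\lambda t)-Y_\A(\lambda r)J_\A(\lambda t)\big]\,r^{-\A}t^{\A+1}g(p,t)\,\D t\,\D\mu(p)=0
\end{equation}
for all $x\in E$ and $\lambda>0$. In both statements it is enough to let $x$ vary in a nonempty open subset of $E$.
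\end{theorem}

\begin{remark}
In $\Rb^3$ we have $K=t/r$. Let $h=tg$, extended by zero to $t\leq0$. Differentiating in $s$ shows that \eqref{RC} is equivalent to
\[
\int_{\partial E}\frac{h(p,|x-p|-s)}{|x-p|}\,\D\mu(p)=\int_{\partial E}\frac{h(p,|x-p|+s)}{|x-p|}\,\D\mu(p).
\]
For the unit ball, radial data and $x=0$, this is the relation $h(1-s)=h(1+s)$ of \cite{AAKS-odd}.
\end{remark}

For the ball in odd dimensions we can compare directly with \cite[Theorem 1.4]{AAKS-odd}. Let $g_{m,l}(t)$ be the coefficients of $g$ in a real orthonormal basis $Q_{m,l}$ of spherical harmonics, where $m$ is the degree. Put
\[
D=\frac1t\frac{\D}{\D t},\qquad \Mc_d=\sum_{j=0}^d\frac{(-1)^j(d+j)!}{(d-j)!\,j!\,2^j}\,\frac{\D^{d-j}}{\D t^{d-j}}.
\]

\begin{corollary}[The ball in odd dimensions]\label{cor:ball}
Let $n=2k+3$ and $g\in C_c^\infty(\Sn\times(0,\infty))$. Let $\varphi_{m,l}=D^k(t^{n-2}g_{m,l})$, extended by zero to $\Rb$. Then $g=\Rc f$ for some $f\in C_c^\infty(\Bb)$ if and only if, for all $(m,l)$,
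\[
[\Mc_{m+k}\varphi_{m,l}](1-s)=[\Mc_{m+k}\varphi_{m,l}](1+s),\qquad s\in\Rb.
\]
\end{corollary}

The operator here has constant coefficients. Neither the factorization $t^{n-2}g_{m,l}=D^m\phi_{m,l}$ with $\phi_{m,l}$ compactly supported, nor the vanishing of $g$ for $t\geq2$, has to be assumed.

We turn to general domains. Let
\[
\Phi_\lambda(r)=\frac{\I}{4}\Big(\frac{\lambda}{2\pi r}\Big)^{\A}H^{(1)}_\A(\lambda r)
\]
be the outgoing fundamental solution of $-\Delta-\lambda^2$. Call $\lambda>0$ \emph{regular} if $\lambda^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. For regular $\lambda$ and $g\in\Gc$, the equation
\begin{equation}\label{BIE}
\int_\Gamma\Phi_\lambda(|p-p'|)\,\psi_\lambda(p')\,\D S(p')=\omega_n\int_0^\infty\Phi_\lambda(t)\,g(p,t)\,t^{n-1}\,\D t,\qquad p\in\Gamma,
\end{equation}
has exactly one solution $\psi_\lambda\in H^{-1/2}(\Gamma)$; see Section \ref{sec:SL}. The following theorem is our main result.

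\begin{theorem}[Range characterization for general domains]\label{thm:gen}
Let $n\geq2$, let $\Omega\subset\Rn$ be a bounded Lipschitz domain with connected exterior, and let $g\in\Gc$. The following are equivalent:
\begin{enumerate}[(i)]
\item $g=\Rc f$ for some $f\in\Ec'(\Omega)$;
\item $\psi_\lambda$ is real for every regular $\lambda$;
\item $\psi_\lambda$ is real for a set of regular $\lambda$ with an accumulation point in $(0,\infty)$.
\end{enumerate}
In that case $f$ is unique, and for regular $\lambda$ and $\theta\in\Sn$ its Fourier transform is
\begin{equation}\label{eq:inv}
\widehat f(\lambda\theta)=\int_\Gamma e^{-\I\lambda\theta\cdot p}\,\psi_\lambda(p)\,\D S(p).
\end{equation}
Moreover, $f\in C_c^\infty(\Omega)$ if and only if $g\in\Gc^\infty$.
\end{theorem}

\begin{remark}
On the unit sphere, the operator on the left of \eqref{BIE} multiplies harmonics of degree $m$ by $\frac{\I\pi}{2}J_{m+\A}(\lambda)H^{(1)}_{m+\A}(\lambda)$. Condition (ii) then reads
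\[
Y_{m+\A}(\lambda)\int_0^\infty J_\A(\lambda t)g_{m,l}(t)t^{\A+1}\,\D t=J_{m+\A}(\lambda)\int_0^\infty Y_\A(\lambda t)g_{m,l}(t)t^{\A+1}\,\D t.
\]
These are the cross product identities of \cite{AAKS-odd,AAKS-even}. Thus (ii) is the form they take when there is no symmetry.
\end{remark}

The next result answers \cite[Question 1]{AAKS-odd} in even dimensions. That question also assumes that $f$ vanishes on $U$, but this hypothesis turns out to be unnecessary.

\begin{theorem}[UCP and the interior problem in even dimensions]\label{thm:ucp}
Let $n$ be even, let $E\subset\Rn$ be an ellipsoid (for instance a ball), and let $U\subset E$ be open and nonempty. If $f\in\Ec'(E)$ and $\Rc f$ vanishes on $\{(p,|x-p|):p\in\partial E,\ x\in U\}$, then $f=0$.
\end{theorem}

Together with \cite[Corollary 1.7]{AAKS-odd}, this shows that UCP holds in the ball exactly when $n$ is even.

Finally we state the identity that leads from Theorem \ref{thm:gen} to Theorem \ref{thm:ell}.

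\begin{theorem}[A cross product identity characterizing ellipsoids]\label{thm:identity}
Let $\mu=\sigma\,\D S$, where $\sigma\in L^2(\Gamma)$ is real and not zero. The identity
\begin{equation}\label{ID}
\int_\Gamma\frac{J_\A(\lambda|x-p|)\,Y_\A(\lambda|y-p|)}{|x-p|^\A\,|y-p|^\A}\,\D\mu(p)=\int_\Gamma\frac{Y_\A(\lambda|x-p|)\,J_\A(\lambda|y-p|)}{|x-p|^\A\,|y-p|^\A}\,\D\mu(p)
\end{equation}
holds for all $x,y\in\Omega$ and $\lambda>0$ if and only if $\Omega$ is an ellipsoid and $\mu$ is a constant multiple of its homoeoidal measure.
\end{theorem}

By \eqref{eq:dual}, identity \eqref{ID} says precisely that the analogue of \eqref{CP} on $\Gamma$ holds for $g=\Rc f$, for every $f\in C_c^\infty(\Omega)$. So for any domain other than an ellipsoid, \eqref{RC} and \eqref{CP} are not even necessary conditions, whatever weight is chosen.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\jl=1+|\lambda|$ and $L(\lambda)=1+\log^+(1/|\lambda|)$. The ball of radius $\ve$ about the origin is $B_\ve$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear, and $\widehat f(\xi)=\langle f,e^{-\I x\cdot\xi}\rangle$. A \emph{Helmholtz solution} is a solution of $(\Delta+\lambda^2)w=0$.

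\subsection{Bessel functions}
The following facts are standard \cite[Chapter 10]{NIST}. The function $\Phi_\lambda(r)$ is holomorphic in $\lambda$ for $|\arg\lambda|<\pi$, and it is real when $\lambda=\I\kappa$ with $\kappa>0$. For $\lambda>0$,
\begin{equation}\label{eq:ImPhi}
\Im\Phi_\lambda(|x|)=\frac{\pi\lambda^{n-2}}{2(2\pi)^n}\int_{\Sn}e^{\I\lambda x\cdot\theta}\,\D S(\theta).
\end{equation}
With $D=r^{-1}\partial_r$,
\begin{equation}\label{eq:der}
D^d\big(r^{-\A}H^{(1)}_\A(\lambda r)\big)=(-\lambda)^d\,r^{-\A-d}H^{(1)}_{\A+d}(\lambda r).
\end{equation}
For $r$ in a compact subset of $(0,\infty)$ and $j\geq0$,
\begin{align}
&|\partial_r^j\Phi_\lambda(r)|\leq CL(\lambda)\jl^{n+j}e^{-r\Im\lambda}, &&\Re\lambda\geq0,\ \lambda\neq0,\label{eq:Phi}\\
&|\partial_r^jH^{(1)}_\A(\lambda r)|\leq C|\lambda|^je^{-r\Im\lambda},\quad |\partial_r^jH^{(2)}_\A(\lambda r)|\leq C|\lambda|^je^{r\Im\lambda}, &&\Re\lambda\geq1.\label{eq:H}
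\end{align}
If $\A$ is an integer, then on the Riemann surface of the logarithm
\begin{equation}\label{eq:mono}
J_\A(e^{2\pi\I j}z)=J_\A(z),\qquad Y_\A(e^{2\pi\I j}z)=Y_\A(z)+4\I j\,J_\A(z),\qquad j\in\mathbb Z.
\end{equation}

\subsection{Properties of SMT}\label{sec:SMT}
Let $T_\lambda g\in H^{1/2}(\Gamma)$ denote the right side of \eqref{BIE}. It is holomorphic in $\lambda$, and \eqref{eq:dual} gives
\begin{equation}\label{eq:TR}
T_\lambda\Rc f=(\Phi_\lambda*f)|_\Gamma.
\end{equation}
Suppose that $g\in\Gc$ is supported in $t>\ve$. Since $g$ has finite order, \eqref{eq:Phi} shows that for some $N$
\begin{equation}\label{eq:T}
\|T_\lambda g\|_{H^{1/2}}\leq CL(\lambda)\jl^Ne^{-\ve\Im\lambda},\qquad \Re\lambda\geq0,\ \Im\lambda\geq0,\ \lambda\neq0.
\end{equation}
For $g\in\Gc^\infty$ this holds with every $N\in\Rb$, because $T_\lambda g=-\lambda^{-2}T_\lambda\big(\partial_t^2g+(n-1)t^{-1}\partial_tg\big)$.

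We will use two uniqueness statements.
\begin{itemize}
\item \emph{If $\Im T_\lambda g=0$ for all regular $\lambda$, then $g=0$.} Indeed, the Taylor coefficients of $\lambda^{2-n}\Im T_\lambda g$ are nonzero multiples of the moments $\int g\,t^{2j+n-1}\D t$, and polynomials in $t^2$ are dense in $C^\infty((0,\infty))$.
\item \emph{If $f\in\Ec'(\Rn\setminus\Gamma)$ and $\Rc f=0$, then $f=0$} (compare \cite{ABK}). Indeed, $\Im\Phi_\lambda*f$ is a Helmholtz solution on $\Rn$ that vanishes on $\Gamma$. For regular $\lambda$ it therefore vanishes identically. By \eqref{eq:ImPhi}, $\widehat f=0$ on the sphere of radius $\lambda$.
\end{itemize}

\subsection{Single layer potentials}\label{sec:SL}
For $\psi\in H^{-1/2}(\Gamma)$, let $\SL_\lambda\psi=\Phi_\lambda*(\psi\delta_\Gamma)$. We quote the following from \cite[Chapters 6, 7 and 9]{McL}.
\begin{enumerate}[(S1)]
\item The potential $\SL_\lambda\psi$ lies in $H^1_{\mathrm{loc}}(\Rn)$, and in $H^1(\Rn)$ if $\Im\lambda>0$. Its trace on $\Gamma$ is denoted by $S_\lambda\psi$. The operators $S_\lambda:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ are Fredholm of index zero and satisfy $\langle\psi',S_\lambda\psi\rangle=\langle\psi,S_\lambda\psi'\rangle$. Like the free resolvent, they depend holomorphically on $\lambda$.
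\item Let $\lambda>0$. An outgoing Helmholtz solution in $\Omega_e$ that is $H^1$ up to $\Gamma$ and has zero trace vanishes in $\Omega_e$. The convolution of $\Phi_\lambda$ with a compactly supported distribution is outgoing.
\end{enumerate}
If $\lambda$ is regular and $S_\lambda\psi=0$, then $\SL_\lambda\psi$ vanishes on both sides of $\Gamma$, so $\psi=0$. Hence $S_\lambda$ is invertible, and \eqref{BIE} says that $\psi_\lambda=S_\lambda^{-1}T_\lambda g$. Since potentials are real analytic off $\Gamma$, we also obtain:
\begin{enumerate}[(S3)]
\item If $\lambda$ is regular and $\SL_\lambda\psi$ vanishes on a nonempty open subset of $\Omega$, then $\psi=0$.
\end{enumerate}

The next estimate is a variant of one due to Bamberger and Ha Duong \cite{BH}.

\begin{lemma}\label{lem:S}
If $\Im\lambda>0$, then $S_\lambda$ is invertible and $\|S_\lambda^{-1}\|\leq C\jl^2|\lambda|/\Im\lambda$.
\end{lemma}

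\begin{proof}
On $H^1(\Rn)$ put $a(u,v)=\int(\nabla u\cdot\nabla\bar v-\lambda^2u\bar v)\,\D x$ and $\|v\|_\lambda^2=\|\nabla v\|_2^2+|\lambda|^2\|v\|_2^2$. Then
\[
|a(u,v)|\leq\|u\|_\lambda\|v\|_\lambda,\qquad -\Im\big(\bar\lambda\,a(v,v)\big)=\Im\lambda\,\|v\|_\lambda^2.
\]
Let $X:H^{1/2}(\Gamma)\to H^1(\Rn)$ be a bounded extension operator, and let $u=\SL_\lambda\psi$. We have $a(u,v)=\langle\psi,\bar v|_\Gamma\rangle$ for all $v$, so $a(u,u)=a(u,XS_\lambda\psi)$. This gives
\[
\frac{\Im\lambda}{|\lambda|}\|u\|_\lambda\leq\|XS_\lambda\psi\|_\lambda\leq C\jl\|S_\lambda\psi\|_{H^{1/2}}.
\]
Taking $v=X\beta$ with $\beta\in H^{1/2}(\Gamma)$ gives $\|\psi\|_{H^{-1/2}}\leq C\jl\|u\|_\lambda$. These two inequalities prove the bound and injectivity, and the index is zero.
\end{proof}

\subsection{Some auxiliary lemmas}
The three lemmas below are classical. We include the short proofs.

\begin{lemma}\label{lem:disc}
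Let $F$ be holomorphic near the disc $|\lambda-\lambda_0|\leq\rho$, where $\lambda_0$ is real. If $|\Im\lambda|\,|F(\lambda)|\leq M$ on the boundary circle, then $|F(\lambda)|\leq3M/\rho$ for $|\lambda-\lambda_0|\leq\rho/2$.
\end{lemma}

\begin{proof}
On the circle, $|(\lambda-\lambda_0)^2-\rho^2|=2\rho|\Im\lambda|$. Apply the maximum principle to $((\lambda-\lambda_0)^2-\rho^2)F(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:hobson}
If $Q$ is a homogeneous harmonic polynomial of degree $d$, then $Q(\partial)[F(|x|)]=Q(x)(D^dF)(|x|)$. A Helmholtz solution $w$ in a domain vanishes identically if $Q(\partial)w(y)=0$ at one point $y$ for all such $Q$.
\end{lemma}

\begin{proof}
The first statement is Hobson's formula: all other terms produced by the chain rule contain a factor $\Delta^jQ$ with $j\geq1$. For the second, every polynomial is a sum of terms $|\xi|^{2j}Q(\xi)$. So all derivatives of the analytic function $w$ vanish at $y$.
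\end{proof}

\begin{lemma}\label{lem:local}
Let $f$ be a distribution on $\Rn$ and $V$ an open set. If $f*\eta=0$ in $V$ for every real radial $\eta\in C_c^\infty(B_\ve)$, then $f=0$ in $V+B_\ve$.
\end{lemma}

\begin{proof}
Let $W$ be the span of all derivatives of such $\eta$, so that $f*\zeta=0$ in $V$ for $\zeta\in W$. We have $y_j\eta=\partial_j\tilde\eta$, where $\tilde\eta(y)=-\int_{|y|}^\infty\eta(r)r\,\D r$ is again such a function. By the Leibniz rule, $W$ is invariant under multiplication by polynomials. So for $x\in V$, the compactly supported distribution $\eta(\cdot)f(x-\cdot)$ annihilates all polynomials, and hence is zero.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Range characterization for general domains}
Uniqueness of $f$ was shown in Section \ref{sec:SMT}, and (ii) implies (iii) trivially.

\begin{proof}[Proof of necessity in Theorem \ref{thm:gen}]
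Let $g=\Rc f$ and let $\lambda$ be regular. Put $w=\Phi_\lambda*(f-\psi_\lambda\delta_\Gamma)$. By \eqref{eq:TR} and \eqref{BIE}, the trace of $w$ on $\Gamma$ is zero. So $w=0$ in $\Omega_e$ by (S2). Since $f$ is real,
\[
(\Delta+\lambda^2)\Im w=(\Im\psi_\lambda)\,\delta_\Gamma\in H^{-1}(\Rn).
\]
Thus $\Im w$ lies in $H^1(\Rn)$ and is supported in $\overline\Omega$, so it belongs to $H^1_0(\Omega)$. It is a Helmholtz solution in $\Omega$, and $\lambda$ is regular. Hence $\Im w=0$, and so $\Im\psi_\lambda=0$. This proves (ii).

The Fourier transform of $f-\psi_\lambda\delta_\Gamma=-(\Delta+\lambda^2)w$ vanishes on the sphere $|\xi|=\lambda$, because $w$ has compact support. This proves \eqref{eq:inv}.
\end{proof}

For sufficiency we define $f$ by \eqref{eq:inv} and locate its support by rotating a contour. No estimate of $S_\lambda^{-1}$ on the real axis is needed, which is why the geometry of $\Gamma$ plays no role.

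\begin{proof}[Proof of sufficiency in Theorem \ref{thm:gen}]
Assume (iii), and fix $\ve$ and $N$ as in \eqref{eq:T}.

\emph{Step 1: reflection.} A holomorphic family of Fredholm operators on a connected open set that is invertible at one point has a meromorphic inverse \cite[Appendix C]{DZ}. So $\psi_\lambda=S_\lambda^{-1}T_\lambda g$ is meromorphic for $|\arg\lambda|<\pi$. It is holomorphic in the upper half plane and at the regular points. By (iii) and the identity theorem,
\[
\psi_{\bar\lambda}=\overline{\psi_\lambda},\qquad\Re\lambda>0.
\]
In particular (ii) holds, and all poles in the right half plane are real. Lemma \ref{lem:S} and \eqref{eq:T} give
\begin{equation}\label{eq:psi}
\|\psi_\lambda\|_{H^{-1/2}}\leq CL(\lambda)\jl^{N+2}\frac{|\lambda|}{|\Im\lambda|}\,e^{-\ve|\Im\lambda|}
\end{equation}
for nonreal $\lambda$ with $\Re\lambda>0$, and also on the positive imaginary axis. This bound shows that the poles are simple.

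\emph{Step 2: cancellation of the poles.} For $\theta\in\Sn$ and $x\in\Omega_e$, define
\[
F(\lambda,\theta)=\langle\psi_\lambda,e^{-\I\lambda\theta\cdot p}\rangle,\qquad v(\lambda,x)=\langle\psi_\lambda,\Phi_\lambda(|x-p|)\rangle.
\]
Let $\tau$ be the residue of $\psi_\lambda$ at a pole $\lambda_1>0$. Since $S_\lambda\psi_\lambda=T_\lambda g$ is holomorphic, $S_{\lambda_1}\tau=0$. By (S2), $u=\SL_{\lambda_1}\tau$ is supported in $\overline\Omega$. So $\tau\delta_\Gamma=-(\Delta+\lambda_1^2)u$ annihilates every Helmholtz solution of frequency $\lambda_1$ defined near $\overline\Omega$. Therefore $F$ and $v$ are holomorphic throughout $\Re\lambda>0$.

For each $\lambda_0>0$ we apply Lemma \ref{lem:disc} with $\rho=\min(1,\lambda_0/2)$, using \eqref{eq:psi} and \eqref{eq:Phi}. On such a disc, $|\lambda|/\rho\leq C\jl$. At the points of the first quadrant that lie in none of the concentric discs of radius $\rho/2$, we have $|\lambda|/\Im\lambda\leq C\jl$, and we use \eqref{eq:psi} directly. The result is
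\begin{align}
|F(\lambda,\theta)|&\leq CL(\lambda)\jl^{N+4}, &&\lambda>0,\ \theta\in\Sn,\label{eq:F}\\
|v(\lambda,x)|&\leq C_xL(\lambda)^2\jl^{N+n+4}e^{-\ve\Im\lambda}, &&\Re\lambda\geq0,\ \Im\lambda\geq0,\ \lambda\neq0.\label{eq:v}
\end{align}
Note also that $v(\I\kappa,x)$ is real for $\kappa>0$, because $\Phi_{\I\kappa}$ and $g$ are real.

\emph{Step 3: definition and support of $f$.} By \eqref{eq:F}, there is a tempered distribution $f$ with $\widehat f(\lambda\theta)=F(\lambda,\theta)$. It is real, since $F(\lambda,-\theta)=\overline{F(\lambda,\theta)}$ for $\lambda>0$. For regular $\lambda$ and $x\in\Rn$, \eqref{eq:ImPhi} and the reality of $\psi_\lambda$ give
\begin{equation}\label{eq:W}
\frac{\pi\lambda^{n-2}}{2(2\pi)^n}\int_{\Sn}e^{\I\lambda x\cdot\theta}F(\lambda,\theta)\,\D S(\theta)=\langle\psi_\lambda,\Im\Phi_\lambda(|x-p|)\rangle=\Im\SL_\lambda\psi_\lambda(x).
\end{equation}
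Let $\eta\in C_c^\infty(B_\ve)$ be real and radial, and write $\widehat\eta(\xi)=b(|\xi|)$. The function $b$ is entire and is real on both axes. It satisfies $|b(\lambda)|\leq C_j\jl^{-j}e^{\ve|\Im\lambda|}$ for every $j$. For $x\in\Omega_e$, Fourier inversion and \eqref{eq:W} give
\[
(f*\eta)(x)=\frac2\pi\Im\int_0^\infty b(\lambda)\,v(\lambda,x)\,\lambda\,\D\lambda.
\]
By \eqref{eq:v}, the integrand is bounded and rapidly decreasing in the first quadrant. We may therefore rotate the contour to the imaginary axis:
\[
(f*\eta)(x)=-\frac2\pi\Im\int_0^\infty b(\I\kappa)\,v(\I\kappa,x)\,\kappa\,\D\kappa=0.
\]
By Lemma \ref{lem:local}, $f$ vanishes in $\Omega_e+B_\ve$. Hence $f\in\Ec'(\Omega)$.

\emph{Step 4: $\Rc f=g$.} Both $\widehat f$ and $F$ are continuous away from the origin, so they agree at every point there. By \eqref{eq:ImPhi}, the left side of \eqref{eq:W} is $(\Im\Phi_\lambda*f)(x)$. Taking traces on $\Gamma$, we obtain
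\[
\Im T_\lambda\Rc f=\Im S_\lambda\psi_\lambda=\Im T_\lambda g
\]
for all regular $\lambda$. So $\Rc f=g$ by Section \ref{sec:SMT}.

Finally, if $g\in\Gc^\infty$, then \eqref{eq:F} holds for every $N$, and $f$ is smooth. Conversely, if $f$ is smooth then $\Rc f\in\Gc^\infty$.
\end{proof}

\begin{remark}\label{rem:fail}
The conditions of \cite{AKQ} do not describe the range in general, even together with the sharp support condition $t<\max_{y\in\overline\Omega}|p-y|$.

Let $E$ be an ellipsoid centered at the origin, with longest semi-axis $a_1$ and shortest semi-axis $a_n$, and suppose that $a_1^2>3a_n^2$. Let $z$ be an endpoint of the shortest axis. For $p\in\partial E$,
\[
|p-z|^2\leq|p|^2+3a_n^2<|p|^2+a_1^2\leq\max_{y\in\overline E}|p-y|^2.
\]
Take a nonzero $\phi\in C_c^\infty(\Rn\setminus\overline E)$ supported close to $z$, and put $g=\Rc\phi$. Then $g$ satisfies the support condition. Up to a constant, its moments are restrictions of the polynomials $|x|^{2j}*\phi$, so the moment conditions hold. The orthogonality conditions hold by Green's formula, because $\Im T_\lambda g$ is the trace of the Helmholtz solution $\Im\Phi_\lambda*\phi$. But by the injectivity in Section \ref{sec:SMT}, $g$ is not of the form $\Rc f$ with $f\in\Ec'(E)$.
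\end{remark}

\subsection{The cross product identity}
Identity \eqref{ID} states that the function
\[
I_\lambda(x,y)=\int_\Gamma\Im\Big[\Phi_\lambda(|x-p|)\,\overline{\Phi_\lambda(|y-p|)}\Big]\,\D\mu(p)
\]
vanishes on $\Omega\times\Omega$. We first remove $\lambda$ from this condition.

Fix $y\in\Omega$ and write $p=y+r\theta$ with $r>0$ and $\theta\in\Sn$. Let $Q$ be a real homogeneous harmonic polynomial of degree $d$. By Lemma \ref{lem:hobson} and \eqref{eq:der},
\[
Q(\partial_x)I_\lambda(x,y)\big|_{x=y}=\frac{\lambda^d}{16}\Big(\frac{\lambda}{2\pi}\Big)^{n-2}\int_\Gamma Q(\theta)\,r^{2-n}\,\Im\Big[H^{(1)}_{\A+d}(\lambda r)\overline{H^{(1)}_\A(\lambda r)}\Big]\,\D\mu(p).
\]
By Lemma \ref{lem:lommel}, the imaginary part in this integral is $\sum_{0\leq2j<d}c_{d,j}(\lambda r)^{2j-d}$, and all $c_{d,j}$ are nonzero. Also, $I_\lambda(\cdot,y)$ is a Helmholtz solution in $\Omega$. We separate the powers of $\lambda$, put $\nu=d-1-2j$, and use Lemma \ref{lem:hobson} again. It follows that \eqref{ID} holds for all $x,y,\lambda$ if and only if
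\begin{equation}\label{eq:newton}
\int_\Gamma Q(\theta)\,r^{1-n-\nu}\,\D\mu(p)=0
\end{equation}
for all $y\in\Omega$, all such $Q$, and all integers $\nu$ with $0\leq\nu<d$ and $d-\nu$ odd. The case $d=1$ says that $\mu$ exerts no Newtonian force inside $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:identity} for ellipsoids]
Let $q(x)=|A^{-1}x|^2-1$, so that $\D\mu=\frac{2}{\det A}\,\delta(q(x))\,\D x$. The quadratic $q_\theta(r)=q(y+r\theta)$ has roots $r_-(\theta)<0<r_+(\theta)$. In polar coordinates about $y$, the integral in \eqref{eq:newton} equals
\[
\frac{2}{\det A}\int_{\Sn}Q(\theta)\,\frac{r_+^{-\nu}}{q_\theta'(r_+)}\,\D S(\theta).
\]
Replacing $\theta$ by $-\theta$ changes $r_+$ into $-r_-$ and $q'_\theta(r_+)$ into $-q'_\theta(r_-)$. Since $d-\nu$ is odd, the signs cancel. So the integral also equals
\[
\frac{1}{\det A}\int_{\Sn}Q(\theta)\Big(\frac{r_+^{-\nu}}{q_\theta'(r_+)}+\frac{r_-^{-\nu}}{q_\theta'(r_-)}\Big)\,\D S(\theta).
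\]
The rational function $r^{-\nu}/q_\theta(r)$ is $O(r^{-2})$ at infinity, so its residues add up to zero. Hence the sum in parentheses is minus the coefficient of $r^{\nu-1}$ in the Taylor series of $1/q(y+r\theta)$. That coefficient is zero if $\nu=0$. Otherwise it is a polynomial in $\theta$ of degree less than $d$, which is orthogonal to $Q$. This proves \eqref{eq:newton}.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:identity}]
Let $\Phi_0$ be the radial fundamental solution of $-\Delta$. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $\beta\in L^2(\Gamma)$ is real, $\int_\Gamma\beta\,\D S=0$, and $u=\Phi_0*(\beta\delta_\Gamma)$ is constant in $\Omega$, then $\beta=0$.
\end{itemize}
Indeed, $u=O(|x|^{1-n})$ and $\nabla u=O(|x|^{-n})$ at infinity, so $\int_{\Rn}|\nabla u|^2\,\D x=\int_\Gamma u\beta\,\D S=0$.

Now assume \eqref{eq:newton}. The case $\nu=0$ shows that $\int_\Gamma\phi(\theta)r^{1-n}\D\mu=0$ for every odd polynomial $\phi$. Let $\gamma$ be a multi-index. Every derivative of order $|\gamma|+1$ of $x^\gamma\Phi_0(x)$ has the form $\phi(x/|x|)|x|^{1-n}$, with $\phi$ an odd polynomial. This is true for $n=2$ as well, since at least one derivative falls on the logarithm. Hence $(x^\gamma\Phi_0)*\mu$ agrees in $\Omega$ with a polynomial of degree at most $|\gamma|$.

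In particular, $\Phi_0*\mu$ is constant in $\Omega$. Suppose that $\sigma$ vanished on a nonempty open part of $\Gamma$. Then this potential would be harmonic across that part, and so constant in the connected set $\Omega_e$ as well. This would give $\mu=0$. Thus the support of $\mu$ is all of $\Gamma$.

Let $\mathcal P$ be the space of real polynomials of degree at most two. For $q\in\mathcal P$, Taylor's formula gives
\[
\big(\Phi_0*(q\mu)\big)(y)=\sum_{|\gamma|\leq2}\frac{(-1)^{|\gamma|}}{\gamma!}\,\partial^\gamma q(y)\,\big((x^\gamma\Phi_0)*\mu\big)(y),\qquad y\in\Omega.
\]
So this potential agrees in $\Omega$ with a harmonic element of $\mathcal P$. The harmonic elements of $\mathcal P$, taken modulo constants, form a space of dimension $\dim\mathcal P-2$. The $q\in\mathcal P$ with $\int q\,\D\mu=0$ form a space of dimension at least $\dim\mathcal P-1$. Hence there is a nonzero $q\in\mathcal P$ with $\int q\,\D\mu=0$ whose potential is constant in $\Omega$. By $(*)$ we have $q\mu=0$, and therefore $q=0$ on $\Gamma$.

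After changing the sign of $q$ if necessary, $q$ attains a negative minimum over $\overline\Omega$ at some $x_0\in\Omega$. Then $q(x)=q(x_0)+B(x-x_0)$, where $B$ is a quadratic form. Every ray from $x_0$ meets $\Gamma$, so $B$ is positive definite. Thus $\Gamma$ lies in the boundary of the ellipsoid $\{q<0\}$. As $\Omega$ is bounded, it is that ellipsoid.

Finally, the homoeoidal measure satisfies \eqref{eq:newton}, so its potential is also constant in $\Omega$. Apply $(*)$ to the difference between $\mu$ and the multiple of the homoeoidal measure with the same total mass.
\end{proof}

\subsection{Range characterization for ellipsoids}
From now on $\Omega=E$, and $\mu=\sigma\,\D S$ is the homoeoidal measure. The density $\sigma$ is smooth and positive.

\begin{proof}[Proof of Theorem \ref{thm:ell}]
For $g\in\Gc$, $x\in E$ and $\lambda>0$, put
\[
V_\lambda(x)=\Im\int_{\partial E}\overline{\Phi_\lambda(|x-p|)}\,T_\lambda g(p)\,\D\mu(p).
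\]
This is a nonzero multiple of the left side of \eqref{CP}, and it is continuous in $\lambda$. Let $\lambda$ be regular, so that $T_\lambda g=S_\lambda\psi_\lambda$. By the symmetry of $S_\lambda$, the integral above equals $\langle\psi_\lambda,k_x|_{\partial E}\rangle$, where
\[
k_x=\SL_\lambda\big(\sigma\,\overline{\Phi_\lambda(|x-\cdot|)}\big).
\]
By Theorem \ref{thm:identity}, $k_x$ is real in $E$, so its trace is real. Using the symmetry of $S_\lambda$ once more,
\[
V_\lambda(x)=\langle\Im\psi_\lambda,k_x|_{\partial E}\rangle=\int_{\partial E}\overline{\Phi_\lambda(|x-p|)}\,S_\lambda(\Im\psi_\lambda)(p)\,\sigma(p)\,\D S(p).
\]
If $\psi_\lambda$ is real, then $V_\lambda=0$ in $E$. Conversely, suppose that $V_\lambda$ vanishes on a nonempty open subset of $E$. Applying (S3) to the complex conjugate gives $\sigma S_\lambda(\Im\psi_\lambda)=0$, so $\psi_\lambda$ is real. The assertion about \eqref{CP} now follows from Theorem \ref{thm:gen}.

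Let $g$ be smooth, and let $\Sigma(x,s)$ be the right side of \eqref{RC} minus the left side. By Lemma \ref{lem:riemann} and Fubini's theorem, the left side of \eqref{CP} equals
\[
\frac2\pi\int_0^\infty\Sigma(x,s)\cos(\lambda s)\,\D s.
\]
The function $\Sigma(x,\cdot)$ is continuous and vanishes for large $s$. So for each $x$, \eqref{RC} holds for all $s$ exactly when \eqref{CP} holds for all $\lambda$. The smoothness of $f$ is part of Theorem \ref{thm:gen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
The function $V_\lambda$ is a Helmholtz solution in $\Bb$. By Lemma \ref{lem:hobson}, it vanishes if and only if
\begin{equation}\label{eq:mode}
\overline{D^m\Phi_\lambda(1)}\int_{\Sn}Q_{m,l}(p)\,T_\lambda g(p)\,\D S(p)
\end{equation}
is real for all $(m,l)$. For $n=2k+3$ we have $\Phi_\lambda(r)=cD^k(e^{\I\lambda r}/r)$, with a real constant $c\neq0$ that does not depend on $\lambda$. Integration by parts shows that the integral in \eqref{eq:mode} is $(-1)^kc\,\omega_n\int\varphi_{m,l}(t)e^{\I\lambda t}\,\D t$. With $d=m+k$, the explicit form of the Hankel functions of half-integer order gives
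\[
\overline{D^m\Phi_\lambda(1)}=c\,e^{-\I\lambda}\sum_{j=0}^d\frac{(-1)^j(d+j)!}{(d-j)!\,j!\,2^j}(-\I\lambda)^{d-j}.
\]
So \eqref{eq:mode} is a nonzero real multiple of $\int_\Rb[\Mc_d\varphi_{m,l}](1+s)\,e^{\I\lambda s}\,\D s$. This is real for all $\lambda>0$ if and only if $[\Mc_d\varphi_{m,l}](1+s)$ is even in $s$.
\end{proof}

\subsection{Unique continuation in even dimensions}
The hypothesis of Theorem \ref{thm:ucp} creates a gap in the radii, which splits the data into two parts. We use the range condition to produce a function of $\lambda$ that decays too fast to be nonzero. The logarithmic branching of $Y_\A$ then forces both parts to vanish.

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
Choose $x_0$ and $\delta>0$ with $x_0+B_{3\delta}\subset U$. Then $g=\Rc f$ vanishes where $\big|t-|x_0-p|\big|<3\delta$. Hence $g=g_++g_-$, where $g_\pm\in\Gc$ is supported in $\pm(t-|x_0-p|)\geq3\delta$. Fix $x\in x_0+B_\delta$ and let $r=|x-p|$. Then $\pm(t-r)>\delta$ on a neighborhood of the support of $g_\pm$.

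We drop the order $\A$ from the notation for Bessel functions. For $Z,Z'\in\{J,Y,H^{(1)},H^{(2)}\}$, define
\[
[Z,Z']_\pm(\lambda)=\int_{\partial E}\int_0^\infty Z(\lambda r)Z'(\lambda t)\,r^{-\A}t^{\A+1}g_\pm(p,t)\,\D t\,\D\mu(p),\qquad [Z,Z']=[Z,Z']_+-[Z,Z']_-.
\]
These functions are holomorphic on the Riemann surface of $\log\lambda$. The range condition \eqref{CP} states that
\[
[J,Y]_++[J,Y]_-=[Y,J]_++[Y,J]_-.
\]
Since $H^{(1)}=J+\I Y$ and $H^{(2)}=J-\I Y$, it follows that the function $G=[J,J]+[Y,Y]$ has two representations:
\[
G=[H^{(2)},H^{(1)}]_+-[H^{(1)},H^{(2)}]_-=[H^{(1)},H^{(2)}]_+-[H^{(2)},H^{(1)}]_-.
\]
Apply \eqref{eq:H} to the first when $\Im\lambda\geq0$, and to the second when $\Im\lambda\leq0$. The distributions $g_\pm$ have finite order, so for some $M$
\[
|G(\lambda)|\leq C|\lambda|^Me^{-\delta|\Im\lambda|},\qquad\Re\lambda\geq1.
\]
For every $c>0$, the function $\lambda^{-M}e^{c(\lambda-1)}G(\lambda)$ is bounded by $C$ on the two rays $\arg(\lambda-1)=\pm\arctan(c/\delta)$. By the Phragm\'en--Lindel\"of principle, it is bounded by $C$ on the real half line between them. Letting $c\to\infty$, we conclude that $G$ vanishes on $(1,\infty)$, and so on the whole Riemann surface.

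Now we use that $n$ is even, so that $\A$ is an integer. By \eqref{eq:mono}, for $\lambda>0$ and every integer $j$,
\[
0=G(e^{2\pi\I j}\lambda)=G(\lambda)+4\I j\big([J,Y]+[Y,J]\big)(\lambda)-16j^2[J,J](\lambda).
\]
Therefore $[J,J]$, $[Y,Y]$ and $[J,Y]+[Y,J]$ all vanish, and hence $[H^{(1)},H^{(1)}]=0$. This holds for every $x\in x_0+B_\delta$, and it says that
\[
\SL_\lambda\big(\sigma\,T_\lambda(g_+-g_-)\big)=0\quad\text{in }x_0+B_\delta.
\]
By (S3), $T_\lambda(g_+-g_-)=0$ for all regular $\lambda$. So $g_+=g_-$ by Section \ref{sec:SMT}. Their supports are disjoint, so $g=0$, and therefore $f=0$.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:further}
\begin{itemize}
\item For a general domain, testing the condition of Theorem \ref{thm:gen} requires solving a linear integral equation. Theorem \ref{thm:identity} rules out the explicit relation \eqref{RC} for domains other than ellipsoids. It does not rule out explicit conditions of a different form for special domains, such as cubes.
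\item Our theorems use all radii. We have not treated data with truncated radii, which are described for the sphere in \cite{KK}.
\item Theorem \ref{thm:ucp} is a uniqueness statement and carries no stability estimate. Its proof depends on \eqref{CP}, and we do not know whether the theorem holds for domains other than ellipsoids.
\end{itemize}

\appendix
\section{Two identities for Bessel functions}\label{app}

Both lemmas are classical. The first is a form of Lommel's polynomials \cite[\S9.6]{Watson}. The second expresses the Riemann function of the Euler--Poisson--Darboux equation, and is closely related to the Nicholson-type formula of \cite{AAKS-even}.

\begin{lemma}\label{lem:lommel}
For $z>0$ and $d\geq0$,
\[
w_d(z):=\Im\Big[H^{(1)}_{\A+d}(z)\,\overline{H^{(1)}_\A(z)}\Big]=\sum_{0\leq2j<d}c_{d,j}\,z^{2j-d},\qquad\text{with }(-1)^{j+1}c_{d,j}>0.
\]
\end{lemma}

\begin{proof}
We have $w_0=0$, and the Wronskian relation gives $w_1=-2/(\pi z)$. The recurrence for Bessel functions gives $w_{d+1}=2(\A+d)z^{-1}w_d-w_{d-1}$ for $d\geq1$. Thus
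\[
c_{d+1,j}=2(\A+d)c_{d,j}-c_{d-1,j-1},
\]
where coefficients outside the stated range are zero. By induction, each of the two terms is zero or has the sign $(-1)^{j+1}$. For $0\leq 2j<d+1$, the first is nonzero if $j=0$, and the second is nonzero if $j\geq1$.
\end{proof}

\begin{lemma}\label{lem:riemann}
For $r,t,\lambda>0$,
\[
\frac\pi2\sqrt{rt}\,\big[J_\A(\lambda r)Y_\A(\lambda t)-Y_\A(\lambda r)J_\A(\lambda t)\big]=\int_0^{t-r}P_{\A-\frac12}\Big(\frac{r^2+t^2-s^2}{2rt}\Big)\cos(\lambda s)\,\D s.
\]
\end{lemma}

\begin{proof}
As a function of $t$, the left side is the solution of
\[
u''=\Big(\frac{\A^2-1/4}{t^2}-\lambda^2\Big)u,\qquad u(r)=0,\quad u'(r)=1.
\]
Let $Z=(r^2+t^2-s^2)/(2rt)$ and $k(t,s)=P_{\A-1/2}(Z)$. Direct computation gives
\[
Z_t^2-Z_s^2=\frac{Z^2-1}{t^2},\qquad Z_{tt}-Z_{ss}=\frac{2Z}{t^2}.
\]
By Legendre's equation, $k_{tt}-k_{ss}=(\A^2-1/4)\,t^{-2}k$. On the line $s=t-r$ we have $k=1$, and hence $k_t+k_s=0$. Also $k_s=0$ when $s=0$.

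Let $u(t)$ now denote the right side of the lemma. Then $u(r)=0$, $u'(r)=1$, and
\[
u''=-\lambda\sin\lambda(t-r)+k_t(t,t-r)\cos\lambda(t-r)+\int_0^{t-r}k_{tt}\cos(\lambda s)\,\D s.
\]
Two integrations by parts give
\[
\int_0^{t-r}k_{ss}\cos(\lambda s)\,\D s=k_s(t,t-r)\cos\lambda(t-r)+\lambda\sin\lambda(t-r)-\lambda^2u.
\]
Combining these formulas shows that $u$ solves the same initial value problem.
\end{proof}

\end{document}
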